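# A short Hilbert-space proof of the sharp polyharmonic Brezis–Merle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do Ó, Sani and Silva recently found the sharp exponent and the best constant in the Brezis–Merle inequality for $(-\Delta)^m$ with Dirichlet conditions on a smooth bounded domain in $\mathbb R^{2m}$. We give a short proof that assumes no estimate for the Green function and uses neither Boggio's formula nor a maximum principle. We cut off the fundamental solution at the scale of the distance to the boundary. The remainder has uniformly bounded energy, and the Cauchy–Schwarz inequality turns this into a pointwise bound. The proof also applies to Lipschitz domains.

## 1. Introduction

Let $m\ge1$ be an integer, and put
$$
n=2m,\qquad L=(-\Delta)^m,\qquad c=\frac1{2^{2m-1}\pi^m(m-1)!},\qquad \Lambda=\frac nc=2^{2m}\pi^m m!.
$$
The function $\Gamma(z)=c\log(1/|z|)$ is the classical fundamental solution of $L$ in $\mathbb R^n$.

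Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with outer normal $\nu$. Write $d(y)=\operatorname{dist}(y,\partial\Omega)$ and
$$
X=\{\varphi\in C^{2m}(\overline\Omega):\ \partial_\nu^j\varphi=0\text{ on }\partial\Omega\text{ for }0\le j<m\}.
$$
A function $u\in L^1(\Omega)$ is a *very weak solution* of the Dirichlet problem with datum $f\in L^1(\Omega)$ if
$$
\int_\Omega u\,L\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in X.
$$

The *Green function* $G(\cdot,y)$ is defined by two requirements: it satisfies the boundary conditions above, and it differs from $\Gamma(\cdot-y)$ by a function in $C^{2m}(\overline\Omega)$ annihilated by $L$. Its existence, uniqueness and symmetry are proved below. Set
$$
J_\alpha(y)=\int_\Omega e^{\alpha|G(x,y)|}\,dx .
$$

**Theorem 1** (do Ó, Sani and Silva [6, Theorem 1.1]). *Every $f\in L^1(\Omega)$ has a unique very weak solution $u_f$. For $f\neq0$ put*
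$$
I_\alpha(f)=\int_\Omega\exp\Big(\frac{\alpha|u_f(x)|}{\|f\|_{1}}\Big)\,dx .
$$

*(a) If $0<\alpha<\Lambda$, then $J_\alpha$ attains a finite maximum in $\Omega$, and*
$$
I_\alpha(f)\le\max_{\Omega}J_\alpha\qquad\text{for all } f\ne0 .
$$
*The right-hand side cannot be replaced by a smaller constant.*

*(b) If $\alpha\ge\Lambda$, then $\sup_{f\ne0}I_\alpha(f)=\infty$.*

### Previous results

For $m=1$, exponential integrability is due to Brezis and Merle [3]. It was sharpened by Alberico and Ferone [2], Cassani, Ruf and Tarsi [4], and Fontana and Morpurgo [8]. Lin [13] and Martinazzi [15] treated higher orders under Navier conditions, where the maximum principle is available. Under Dirichlet conditions $G$ may change sign. The four-dimensional ball was treated in [7], and the general case in [6], which contains the only proof of Theorem 1 known to me.

The difficulty is to bound $|G|$ by a logarithm with the *exact* coefficient $c$, uniformly as the pole approaches the boundary. The estimates of Krasovskiĭ [12], Dall'Acqua and Sweers [5], Mayboroda and Maz'ya [16], and Grunau and Robert [10] for $m=2$, are stated with unspecified multiplicative constants.

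The proof in [6] starts from the Mayboroda–Maz'ya estimate. It recovers the coefficient $c$ by comparing $G$ with Boggio's Green function of an interior ball. The difference is controlled by an interior-to-annulus estimate for polyharmonic functions. That estimate in turn rests on $W^{2m,p}$ theory, Morrey's inequality and an iterated maximum principle.

### What is new

The contribution of this note is a simpler proof. We replace the whole chain just described, including the imported Mayboroda–Maz'ya estimate, by one application of Plancherel's theorem and the identity (4) below. The same identity gives the continuity and boundary behaviour of $G$ needed to show that the maximum is attained.

The only elliptic theory used is the qualitative fact that smooth data give smooth solutions, which [6] also uses. Sections 2–4 contain the complete proof. Section 5 extends the theorem to Lipschitz domains, which to my knowledge is new, and briefly rederives two further results of [6].

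Several ingredients are borrowed. The Jensen step is from [3], and the concentration argument is as in [6]. Cutting off a fundamental solution is the classical parametrix construction. The use of energy inequalities to obtain pointwise information on higher-order Green functions goes back at least to Nehari [17]; see also Grunau and Sweers [11]. Schweiger [18] uses cutoffs at scale $d(y)$ and a boundary Poincaré inequality in proving a discrete analogue of Proposition 2(ii) on the four-dimensional cube.

## 2. Standard facts

We write $\|\cdot\|_p$ for $L^p$ norms and use the unitary Fourier transform. Let $H=H_0^m(\Omega)$, with functions extended by zero to $\mathbb R^n$. By Poincaré's inequality, $H$ is a Hilbert space with
$$
\langle v,w\rangle=\int\nabla^mv\cdot\nabla^mw,\qquad \|v\|=\big\||\xi|^m\hat v\big\|_2 .
$$
The Riesz representation theorem gives a bounded operator $T:L^2(\Omega)\to H$ such that $\langle Tg,v\rangle=\int gv$ for all $v\in H$. We use three facts about smooth bounded domains.

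**(F1) Traces.** One has $X=H\cap C^{2m}(\overline\Omega)$ [14, Ch. 1, Theorem 11.5]. Integration by parts and density then give $\langle\varphi,v\rangle=\int_\Omega v\,L\varphi$ for $\varphi\in X$ and $v\in H$. In other words, $TL\varphi=\varphi$.

**(F2) Regularity.** If $g\in C_c^\infty(\Omega)$, then $Tg\in C^\infty(\overline\Omega)$; see [1, §9] or [9, §2.5]. Thus $Tg\in X$ and $LTg=g$.

**(F3) Exterior balls.** There are constants $\kappa\in(0,\frac12]$ and $M$ with the following property. Put $r_y=\kappa\, d(y)$. For every $y\in\Omega$ there is $h\in\mathbb R^n$ such that
$$
|h|\le M\qquad\text{and}\qquad B(y+r_yh,\,r_y)\cap\Omega=\emptyset .
$$
Indeed, $\Omega$ has exterior tangent balls of some fixed radius $\rho$. Take $\kappa=\min\{\frac12,\rho/\operatorname{diam}\Omega\}$ and $M=1+1/\kappa$, and use the exterior tangent ball of radius $r_y$ at a boundary point nearest to $y$.

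## 3. The Green function

**Proposition 2.** *The Green function exists, is unique, and has the following properties.*

*(i) For all $\varphi\in X$ and $y\in\Omega$, one has $\varphi(y)=\int_\Omega G(x,y)L\varphi(x)\,dx$.*

*(ii) There is a constant $C$ such that, for all distinct $x,y\in\Omega$,*
$$
\Big|\,G(x,y)-c\log^+\frac{d(y)}{|x-y|}\,\Big|\le C .
$$

*(iii) $G$ is continuous and symmetric off the diagonal of $\Omega\times\Omega$. For each fixed $x\in\Omega$, $G(x,y)\to0$ as $d(y)\to0$.*

*Proof.* **Step 1: cut off the singularity.** Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $k=\chi\Gamma$. Then $Lk=\delta_0-\psi$ for some $\psi\in C_c^\infty(B(0,1))$. For $y\in\Omega$ put
$$
k_y(x)=k\Big(\frac{x-y}{r_y}\Big),\qquad \psi_y(x)=r_y^{-n}\,\psi\Big(\frac{x-y}{r_y}\Big).
$$
Both functions are supported in $B(y,r_y)\Subset\Omega$. Since $n=2m$, scaling gives $Lk_y=\delta_y-\psi_y$.

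The difference $k_y-\Gamma(\cdot-y)$ is smooth on $\mathbb R^n$. So the definition of $G$ says exactly that $w=G(\cdot,y)-k_y$ belongs to $X$ and solves $Lw=\psi_y$. By (F1) and (F2), this problem has the unique solution $T\psi_y$. Hence
$$
G(x,y)=k_y(x)+w_y(x),\qquad w_y:=T\psi_y\in X. \tag{1}
$$
For $\varphi\in X$ we have
$$
\int k_y\,L\varphi=\varphi(y)-\int\psi_y\varphi,\qquad
\int w_y\,L\varphi=\langle w_y,\varphi\rangle=\int\psi_y\varphi .
$$
Adding these identities proves (i).

**Step 2: the remainder has bounded energy.** Let $V(z)=w_y(y+r_yz)$. Since $n=2m$, the energy is invariant under dilations, so $\||\xi|^m\hat V\|_2=\|w_y\|$. With $h$ as in (F3), $V$ vanishes on $B(h,1)$, which contains the support of $\psi(\cdot-h)$. Therefore
$$
\|w_y\|^2=\int\psi_yw_y=\int\psi V=\int\big(\psi(z)-\psi(z-h)\big)V(z)\,dz .
$$
By Plancherel's theorem, the bound $|1-e^{-ih\cdot\xi}|\le M|\xi|$, and Cauchy–Schwarz,
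$$
\|w_y\|^2\le M\int|\xi|\,|\hat\psi|\,|\hat V|\,d\xi\le A\,\|w_y\|,
\qquad A:=M\big\||\xi|^{1-m}\hat\psi\big\|_2 .
$$
The constant $A$ is finite, because $\hat\psi$ is a Schwartz function and $|\xi|^{2-2m}=|\xi|^{2-n}$ is locally integrable. Thus
$$
\|w_y\|\le A\qquad\text{for all }y\in\Omega. \tag{2}
$$

**Step 3: the remainder is bounded pointwise.** If the balls $B(x,r_x)$ and $B(y,r_y)$ meet, then $d(x)-d(y)\le|x-y|\le\frac12\big(d(x)+d(y)\big)$. Hence
$$
B(x,r_x)\cap B(y,r_y)=\emptyset\qquad\text{whenever } d(x)>3d(y). \tag{3}
$$
Now apply (i), with pole $x$, to the test function $\varphi=w_y$. This gives $w_y(x)=\int(k_x+w_x)\psi_y$, that is,
$$
\boxed{\;w_y(x)=\int k_x\psi_y+\langle w_x,w_y\rangle\;}\qquad(x,y\in\Omega). \tag{4}
$$
By (3), the integral vanishes unless $r_x\le3r_y$. In that case its absolute value is at most
$$
\|k_x\|_1\|\psi_y\|_\infty=(r_x/r_y)^n\,\|k\|_1\|\psi\|_\infty\le3^n\|k\|_1\|\psi\|_\infty .
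$$
By (2) and Cauchy–Schwarz, $|\langle w_x,w_y\rangle|\le A^2$. So $w_y(x)$ is bounded on $\Omega\times\Omega$.

The functions $k_y(x)$ and $c\log^+(d(y)/|x-y|)$ differ by $c\log(1/\kappa)$ when $|x-y|<r_y/2$. Otherwise both lie in $[0,c\log(2/\kappa)]$. Together with (1), this proves (ii).

**Step 4: continuity, boundary limit and symmetry.** Translations and dilations act continuously on $L^2$, and $r_y$ is continuous and positive. Hence $y\mapsto k_y$ and $y\mapsto\psi_y$ are continuous into $L^2$, and $y\mapsto w_y=T\psi_y$ is continuous into $H$. By (4), $w_y(x)$ is jointly continuous on $\Omega\times\Omega$. So $G$ is continuous off the diagonal.

As $d(y)\to0$, we have $w_y\rightharpoonup0$ weakly in $H$. Indeed, the family is bounded by (2), and for each $v\in C_c^\infty(\Omega)$ we have $\langle w_y,v\rangle=\int\psi_yv=0$ once $d(y)$ is small. For fixed $x$ and $d(y)<d(x)/3$, formulas (1), (3) and (4) give $G(x,y)=\langle w_x,w_y\rangle$, which therefore tends to $0$.

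Finally, let $g_1,g_2\in C_c^\infty(\Omega)$. By (i) with $\varphi=Tg_1$,
$$
\iint G(x,y)\,g_1(x)g_2(y)\,dx\,dy=\int g_2\,Tg_1=\langle Tg_1,Tg_2\rangle .
$$
This is symmetric in $g_1$ and $g_2$, so $G$ is symmetric. ∎

## 4. Proof of Theorem 1

**The critical exponent.** By Proposition 2(ii), the ratio of $e^{\alpha|G(x,y)|}$ to $\max\{1,\,d(y)/|x-y|\}^{\alpha c}$ lies between $e^{-\alpha C}$ and $e^{\alpha C}$. The function $|z|^{-\alpha c}$ is locally integrable in $\mathbb R^n$ exactly when $\alpha<n/c=\Lambda$. Since $\Omega$ is bounded,
$$
\sup_\Omega J_\alpha<\infty\quad\text{if }0<\alpha<\Lambda,\qquad\quad J_\alpha\equiv\infty\quad\text{if }\alpha\ge\Lambda. \tag{5}
$$

**The solution.** In particular, $\sup_y\|G(\cdot,y)\|_1<\infty$. By Fubini's theorem and Proposition 2(i),
$$
u_f(x)=\int_\Omega G(x,y)f(y)\,dy
$$
belongs to $L^1(\Omega)$ and is a very weak solution. It is the only one: by (F2), the difference of two solutions integrates to zero against $LTg=g$ for every $g\in C_c^\infty(\Omega)$.

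**The best constant.** Let $\alpha>0$, and normalize $\|f\|_1=1$. Jensen's inequality for the probability measure $|f(y)|\,dy$ gives
$$
I_\alpha(f)\le\int_\Omega\exp\Big(\alpha\int_\Omega|G(x,y)|\,|f(y)|\,dy\Big)dx
\le\int_\Omega J_\alpha(y)\,|f(y)|\,dy\le\sup_\Omega J_\alpha. \tag{6}
$$
Conversely, fix $y\in\Omega$ and let $f_\varepsilon=\mathbf 1_{B(y,\varepsilon)}/|B(y,\varepsilon)|$ for $\varepsilon<d(y)$. By continuity of $G$, we have $u_{f_\varepsilon}(x)\to G(x,y)$ as $\varepsilon\to0$, for every $x\ne y$. Fatou's lemma gives $J_\alpha(y)\le\liminf_{\varepsilon\to0}I_\alpha(f_\varepsilon)$. Hence
$$
\sup_{f\ne0}I_\alpha(f)=\sup_\Omega J_\alpha\qquad\text{for every }\alpha>0 .
$$
With (5), this proves (b), and all of (a) except that $J_\alpha$ attains its supremum.

**The maximum is attained.** Let $0<\alpha<\Lambda$, and choose $p>1$ with $p\alpha<\Lambda$. For $y\in\partial\Omega$ set $G(\cdot,y)=0$, so that $J_\alpha(y)=|\Omega|$.

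Suppose $y_j\to y$ in $\overline\Omega$. By Proposition 2(iii), $e^{\alpha|G(\cdot,y_j)|}\to e^{\alpha|G(\cdot,y)|}$ almost everywhere. By (5) with exponent $p\alpha$, this sequence is bounded in $L^p(\Omega)$. Vitali's convergence theorem gives $J_\alpha(y_j)\to J_\alpha(y)$.

Thus $J_\alpha$ is continuous on the compact set $\overline\Omega$. It equals $|\Omega|$ on $\partial\Omega$ and exceeds $|\Omega|$ in $\Omega$, so it attains its maximum in $\Omega$. ∎

## 5. Complements

This section is not needed for Theorem 1.

### 5.1. Lipschitz domains

Let $\Omega$ be any bounded open set satisfying (F3). Every bounded Lipschitz domain does, by the uniform exterior cone condition. Define $G$ by (1), and define very weak solutions with the test space $X'=T(C_c^\infty(\Omega))$ in place of $X$.

*Then properties (i)–(iii) of Proposition 2, with $X'$ in place of $X$, and Theorem 1 remain true.*

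Indeed, each $\varphi=Tg\in X'$ is smooth in $\Omega$ by interior regularity. It satisfies $L\varphi=g\in C_c^\infty(\Omega)$ and $\langle\varphi,v\rangle=\int v\,L\varphi$ for all $v\in H$. From (1) onward, the proofs use only these properties of test functions and the fact that every such $Tg$ is a test function.

By (i), $G$ is the integral kernel of $T$, so it does not depend on the cutoff. By (i) and (ii), every $\varphi\in X'$ is bounded, so $\int f\varphi$ is defined for all $f\in L^1(\Omega)$. On a smooth domain the two notions of solution agree, since both give $u_f$.

### 5.2. Extremal measures

The following statement contains [6, Theorem 1.2].

*Let $0<\alpha<\Lambda$, and let $\mu$ be a signed Borel measure on $\Omega$ of total variation $1$. Put $u_\mu=\int G(\cdot,y)\,d\mu(y)$. Then $\int_\Omega e^{\alpha|u_\mu|}\le\max J_\alpha$, with equality exactly when $\mu=\pm\delta_y$ and $y$ maximizes $J_\alpha$. In particular, no $L^1$ datum gives equality.*

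The inequality is (6) with $|\mu|$ in place of $|f|\,dy$, and the stated measures clearly give equality.

Conversely, suppose equality holds. By strict convexity of the exponential, $|G(x,\cdot)|$ is constant $|\mu|$-almost everywhere, for almost every $x$. By Fubini's theorem, for $|\mu|\otimes|\mu|$-almost every pair $(y,z)$ we have $|G(\cdot,y)|=|G(\cdot,z)|$ almost everywhere. By Proposition 2(ii), this forces $y=z$. So $|\mu|\otimes|\mu|$ is carried by the diagonal, and $|\mu|=\delta_y$ for some $y$. Then $J_\alpha(y)=\max J_\alpha$.

### 5.3. Critical asymptotics

Let $R(y)=\lim_{x\to y}\big(G(x,y)-\Gamma(x-y)\big)$ be the Robin function. By (1), $e^{\Lambda R(y)}=r_y^ne^{\Lambda w_y(y)}$. Since $w_y(x)$ is bounded and continuous, $e^{\Lambda R}$ extends continuously by zero to $\partial\Omega$.

*As $\alpha\uparrow\Lambda$, one has $(\Lambda-\alpha)J_\alpha\to(2\pi)^ne^{\Lambda R}$ uniformly on $\overline\Omega$.*

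By Proposition 2(ii), $G$ is bounded below, and $|G|$ is bounded on $\{|x-y|\ge r_y/2\}$. So in $J_\alpha(y)$ we may replace $|G|$ by $G$ and integrate only over $B(y,r_y/2)$, with an error bounded uniformly in $y$ and $\alpha\in(0,\Lambda)$. By (1),
$$
(\Lambda-\alpha)J_\alpha(y)=\int_{|z|<1/2}\Big[r_y^ne^{\alpha w_y(y+r_yz)}\Big]\,(\Lambda-\alpha)|z|^{-\alpha c}\,dz+O(\Lambda-\alpha).
$$
The bracket, extended by zero for $y\in\partial\Omega$, is uniformly continuous in $(y,z,\alpha)\in\overline\Omega\times\overline{B(0,\frac12)}\times[0,\Lambda]$. For every $s>0$, the measure $(\Lambda-\alpha)|z|^{-\alpha c}dz$ gives $B(0,s)$ the mass
$$
\frac{|\mathbb S^{n-1}|}{c}\,s^{c(\Lambda-\alpha)}\longrightarrow\frac{|\mathbb S^{n-1}|}{c}=(2\pi)^n .
$$
So these measures concentrate at $z=0$, and the claim follows.

Consequently $(\Lambda-\alpha)\max J_\alpha\to(2\pi)^ne^{\Lambda\max R}$. Moreover, every limit point of maximizers of $J_\alpha$ as $\alpha\uparrow\Lambda$ lies in $\Omega$ and maximizes $R$. This recovers [6, Theorem 1.5].

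## References

1. S. Agmon, *Lectures on Elliptic Boundary Value Problems*, Van Nostrand, 1965.
2. A. Alberico, V. Ferone, Regularity properties of solutions of elliptic equations in $\mathbb R^2$ in limit cases, *Rend. Lincei Mat. Appl.* 6 (1995), 237–250.
3. H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. Partial Differential Equations* 16 (1991), 1223–1253.
4. D. Cassani, B. Ruf, C. Tarsi, Best constants in a borderline case of second-order Moser type inequalities, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 27 (2010), 73–93.
5. A. Dall'Acqua, G. Sweers, Estimates for Green function and Poisson kernels of higher-order Dirichlet boundary value problems, *J. Differential Equations* 205 (2004), 466–487.
6. J. M. do Ó, F. Sani, V. R. Silva, Sharp Brezis–Merle inequalities for polyharmonic Dirichlet problems: extremal measures and critical asymptotics, arXiv:2610.29626 (2026).
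7. J. M. do Ó, F. Sani, V. R. Silva, A Brezis–Merle inequality for the biharmonic operator with Dirichlet boundary conditions in four-dimensional balls, arXiv:2610.27212 (2026).
8. L. Fontana, C. Morpurgo, Optimal limiting embeddings for $\Delta$-reduced Sobolev spaces in $L^1$, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31 (2014), 217–230.
9. F. Gazzola, H.-Ch. Grunau, G. Sweers, *Polyharmonic Boundary Value Problems*, Lecture Notes in Math. 1991, Springer, 2010.
10. H.-Ch. Grunau, F. Robert, Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions, *Arch. Ration. Mech. Anal.* 195 (2010), 865–898.
11. H.-Ch. Grunau, G. Sweers, Regions of positivity for polyharmonic Green functions in arbitrary domains, *Proc. Amer. Math. Soc.* 135 (2007), 3537–3546.
12. Ju. P. Krasovskiĭ, Isolation of singularities of the Green's function, *Math. USSR-Izv.* 1 (1967), 935–966.
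13. C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$, *Comment. Math. Helv.* 73 (1998), 206–231.
14. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
15. L. Martinazzi, Classification of solutions to the higher order Liouville's equation on $\mathbb R^{2m}$, *Math. Z.* 263 (2009), 307–329.
16. S. Mayboroda, V. Maz'ya, Pointwise estimates for the polyharmonic Green function in general domains, in *Analysis, Partial Differential Equations and Applications*, Birkhäuser, 2009, 143–158.
17. Z. Nehari, On the biharmonic Green's function, in *Studies in Mathematics and Mechanics Presented to Richard von Mises*, Academic Press, 1954, 111–117.
18. F. Schweiger, The maximum of the four-dimensional membrane model, *Ann. Probab.* 48 (2020), 714–741.
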